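\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,enumerate,hyperref}
\usepackage[a4paper,margin=2.3cm]{geometry}
\title{Stably Ricci-diagonal bases and the Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\g}{\mathrm{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\K}{\mathsf{K}}
\renewcommand{\H}{\mathsf{H}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ric}{\operatorname{Ric}}
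\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\End}{\operatorname{End}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{\sc Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{\sc Corollary}
\newtheorem*{mainconj}{\sc Conjecture}
\newtheorem*{maindefn}{\sc Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
Krishnan proved that an orthonormal basis for a compact homogeneous space is stably Ricci-diagonal exactly when it is nice. We give a criterion that needs neither compactness nor orthonormality. For a class of Lie algebras containing all reductive and all nilpotent ones, it says that the basis is nice and orthogonal for the Killing form. We then classify these bases on all real semisimple Lie algebras. Finally, we determine when the Ricci flow preserves diagonal metrics on a closed manifold of any positive cohomogeneity. This proves Krishnan's conjecture for cohomogeneity one manifolds without exceptional orbits, and shows that exceptional orbits can give counterexamples.
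\end{abstract}
\maketitle

\section{Introduction}
Work on the Einstein equation or the Ricci flow in the presence of symmetry often begins by restricting to metrics that are diagonal in a fixed basis. In this article we ask for which bases this restriction is consistent, which Lie algebras have such a basis, and whether the restriction survives the Ricci flow when singular orbits are present.

Let $\G$ be a Lie group with Lie algebra $\gg$ and Killing form $\kappa$, and let $\H$ be a compact subgroup. Choose an $\Ad(\H)$-invariant splitting $\gg=\h\oplus\n$, a decomposition $\n=\n_1\oplus\cdots\oplus\n_l$ into irreducible modules, and an invariant inner product $q_i$ on each $\n_i$. Put $q=\sum q_i$. A union $\B=\{e_\alpha\}$ of orthonormal bases of the $\n_i$ will be called \emph{adapted}. If $\H$ is trivial, every basis of $\gg$ arises in this way.

\begin{maindefn}
The basis $\B$ is \emph{stably Ricci-diagonal} if the Ricci tensor of every invariant metric that is diagonal in $\B$ is again diagonal in $\B$.
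\end{maindefn}

\begin{maindefn}
A basis of $\gg$ with $[e_i,e_j]=\sum_k c_{ij}^ke_k$ is \emph{nice} if $c_{ij}^k\neq0$ for at most one $k$ when $i,j$ are given, and for at most one $j$ when $i,k$ are given.
\end{maindefn}

Lauret and Will \cite{lw13} proved that the two notions agree for nilpotent Lie algebras. They also showed that both implications fail in general, and that one of them fails for $\sll(2,\R)$. Krishnan \cite{kr} treated the case where $\G$ is compact, $\n=\h^\perp$, and $q$ is the restriction of a bi-invariant metric $Q$. She proved that $\B$ is then stably Ricci-diagonal if and only if the forms $U_{rs}$ defined below vanish on $\n_i\times\n_j$ for all $i\neq j$. Such a basis is also called \emph{nice}; for trivial $\H$ this agrees with the definition above.

Our first result removes her hypotheses. For $X,Y\in\n$, set
\begin{align*}
U_{rs}(X,Y)&=\sum_{e_\alpha\in\n_r,\ e_\beta\in\n_s}q([e_\alpha,e_\beta]_\n,X)\,q([e_\alpha,e_\beta]_\n,Y),\\
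V_{rs}(X,Y)&=\sum_{e_\alpha\in\n_r,\ e_\beta\in\n_s}q([X,e_\alpha]_\n,e_\beta)\,q([Y,e_\alpha]_\n,e_\beta),\\
T_r(X,Y)&=\sum_{e_\alpha\in\n_r}\tr(\ad e_\alpha)\,q([e_\alpha,X]_\n,Y).
\end{align*}

\begin{mainthm}\label{thm:A}
An adapted basis for $\G/\H$ is stably Ricci-diagonal if and only if the following hold for all $i\neq j$, $X\in\n_i$ and $Y\in\n_j$:
\begin{enumerate}[\rm(1)]
\item $U_{rs}(X,Y)=0$ for $r,s\notin\{i,j\}$;
\item $V_{rs}(X,Y)=0$ for $s\notin\{i,j,r\}$;
\item $U_{ir}(X,Y)=(1+\delta_{ir})\big(V_{rj}(X,Y)+T_r(X,Y)\big)$ for $r\neq j$;
\item $U_{ij}(X,Y)=\kappa(X,Y)+\sum_rV_{rr}(X,Y)+T_j(X,Y)+T_i(Y,X)$.
\end{enumerate}
\end{mainthm}

This is an elementary comparison of coefficients, in the spirit of \cite{lw13}. For a large class of Lie groups, much more can be extracted from it.

\begin{mainthm}\label{thm:B}
Let $\gg$ be a real Lie algebra such that the eigenvalues of $\ad X$ lie in $\ii\R$ for every $X$ in the radical of $\gg$. Then an arbitrary basis of $\gg$ is stably Ricci-diagonal if and only if it is nice and $\kappa$-orthogonal. If $\gg$ is compact, every nice basis is $\kappa$-orthogonal.
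\end{mainthm}

The hypothesis holds for all reductive and all nilpotent Lie algebras. Thus Theorem \ref{thm:B} contains the theorem of Lauret and Will as well as Krishnan's result for compact groups, where the orthogonality she assumes becomes a conclusion.

It is asked in \cite[Section 4]{kr} which compact semisimple Lie algebras other than $\so(n)$ have nice bases, and what these bases are. We answer this, and treat the noncompact real forms as well. Two bases are \emph{equivalent} if an automorphism takes one to the other, up to order and scaling. The standard and Pauli bases are described in Section \ref{sec:examples}.

\begin{mainthm}\label{thm:C}
\begin{enumerate}[\rm(a)]
\item A real reductive Lie algebra has a stably Ricci-diagonal basis if and only if each simple ideal is isomorphic to $\so(p,q)$ with $p,q\geq0$, to $\so(n,\C)$, or, with $N\in\{1,2,4,8,\dots\}$, to one of
\begin{gather*}
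\su(N),\quad \su(N,N),\quad \sll(N,\R),\quad \sll(N,\C),\quad \sll(N,\mathbb H),\\
\spp(N),\quad \spp(N,N),\quad \spp(N,\R),\quad \spp(N,\C),\quad \so^*(2N).
\end{gather*}
\item Up to equivalence, the nice bases of a compact Lie algebra are the unions of a basis of the center with bases $\{x\otimes u: x\in\B_0,\ u\in\Z_2^d\}$ of ideals $\s\otimes\R[\Z_2^d]\cong\s^{\oplus 2^d}$. Here $d\geq 0$, $\s$ is simple, and $\B_0$ is a standard or Pauli basis of $\s$.
\item Each simple algebra among $\so(n)$, $\su(2^k)$, $\spp(2^k)$ has exactly one nice basis up to equivalence, except that $\so(2^k)$ has two when $k\geq4$.
\end{enumerate}
\end{mainthm}

In particular, neither $\su(3)$ nor any exceptional Lie algebra has a stably Ricci-diagonal basis. Der\'e and Gantois \cite{dg} recently counted nice bases for several other classes, including all Lie algebras of dimension three. The compact algebras in (b) are familiar from the classification of Lie algebras generated by Pauli strings, due to Aguilar, Cichy, Eisert and Bittel \cite{aceb}. Cuypers \cite{cu} approaches that classification through quadratic forms over $\mathbb F_2$, a tool we also use; see \cite{hall} for the underlying finite geometry. In \cite{aceb,cu} the Pauli structure is given. Here we must show that niceness forces it.

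\begin{center}***\end{center}

We now turn to the Ricci flow $\partial_t\g=-2\Ric_\g$. Let a compact group $\G$ act on a closed connected manifold $M$, with principal part identified equivariantly as $M^0=\Sigma\times\G/\H$, where $\dim\Sigma\geq1$. Let $\B$ be any basis of $\n$. Denote by $\D$ the space of $\Ad(\H)$-invariant symmetric forms on $\n\cong\gg/\h$ that are diagonal in $\B$. An invariant symmetric $2$-tensor is \emph{diagonal} if on $M^0$ it is the sum of a tensor on $\Sigma$ and a $\D$-valued function on $\Sigma$. In cohomogeneity one, $\Sigma=(0,L)$ is a normal geodesic, and this means diagonal in $\B'=\B\cup\{\partial/\partial r\}$.

\begin{mainconj}[Krishnan \cite{kr}]
On a closed cohomogeneity one manifold for which $\B'$ is stably Ricci-diagonal, the Ricci flow of a diagonal metric stays diagonal.
\end{mainconj}

This was proved for certain $4$-manifolds by Bettiol and Krishnan \cite{bk16}, and for group diagrams built from block subgroups of $\SO(n)$ in \cite{kr}. Those arguments use additional discrete isometries of diagonal metrics. Ours does not, and it applies in every cohomogeneity. Call $x\in M$ a \emph{mirror point} if it lies in the closure of $\Sigma\times\{e\H\}$ and its orbit type stratum has codimension one in $M$.

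\begin{mainthm}\label{thm:D}
Suppose that $M$ admits a diagonal metric. The Ricci flow of every diagonal metric on $M$ stays diagonal, for as long as it exists, if and only if
\begin{enumerate}[\rm(i)]
\item every diagonal metric on $M$ has diagonal Ricci tensor, and
\item $\Ad(\G_x)$ preserves $\D$ for every mirror point $x$.
\end{enumerate}
If $\B$ is an adapted $Q$-orthonormal basis of $\h^\perp$, then {\rm(i)} holds if and only if $\B$ is nice.
\end{mainthm}

\begin{maincor}\label{cor:E}
The Conjecture is true whenever both non-principal orbits have codimension at least two, and in particular when $M$ is simply connected and $\G$ is connected. It fails for an action of $\SO(3)$ on a closed $4$-manifold with exceptional orbits.
\end{maincor}

The main point in Theorem \ref{thm:D} is that taking the diagonal part of a tensor commutes with the Lichnerowicz Laplacian. Elliptic regularity then replaces any analysis of smoothness conditions at the singular orbits.

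Section \ref{sec:metrics} collects facts about diagonal metrics. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:criterion}, and Section \ref{sec:examples} contains examples. We prove Theorem \ref{thm:C} in Section \ref{sec:class}, and Theorem \ref{thm:D} and its corollary in Section \ref{sec:flow}.

\section{Invariant metrics}\label{sec:metrics}
In this section $\G$ is compact and $M^0=\Sigma\times\G/\H$ is as above. We write $X^*$ for the action field of $X\in\gg$, which identifies $\n$ with the tangent space to the orbit at each point of $\Sigma\times\{e\H\}$.

\subsection{Diagonal metrics}
Fix a positive definite $q\in\D$. The elements of $\D$ are the forms $q(P\cdot,\cdot)$ with $P$ diagonal in $\B$ and commuting with $\Ad(\H)$. These $P$ form a unital algebra of diagonal matrices. So they are spanned by the projections $\Pi_i$ of a $q$-orthogonal decomposition $\n=\bigoplus\n_i$ into $\H$-modules, which may be reducible if $\B$ is not adapted. With $q_i=q(\Pi_i\cdot,\cdot)$, a diagonal metric has the form
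\[
\g=\g_\Sigma+\sum_i x_iq_i,\qquad x_i\colon\Sigma\to(0,\infty).
\]
For $X\in\n$, let $\tau_i(X)$ be the trace of the map $Y\mapsto \Pi_i[X,Y]_\n$ on $\n$.

\begin{proposition}\label{prop:curv}
Let $\g$ be a diagonal metric on $M^0$, let $X\in\n$, and let $v$ be tangent to $\Sigma$.
\begin{enumerate}[\rm(a)]
\item If $k=k_\Sigma+\sum u_iq_i$ is diagonal, then $(\dv_\g k)(X^*)=\sum_i(u_i/x_i)\,\tau_i(X)$.
\item $\Ric_\g(v,X^*)=\frac12\sum_iv(\log x_i)\,\tau_i(X)$.
\item The restriction of $\Ric_\g$ to $\n$ differs from the Ricci tensor of the orbit by an element of $\D$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Write $k=\g(S\cdot,\cdot)$. Since $X^*$ is Killing, $(\dv k)(X^*)=\dv(SX^*)$. The field $SX^*$ is tangent to the orbits, and its divergence may be computed within an orbit. In the chart $Y\mapsto\exp(Y)\H$, $Y\in\n$, it equals
\[
SX+S[X,Y]_\n+\tfrac12[Y,SX]_\n+O(|Y|^2).
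\]
By compactness $\sum_i\tau_i=0$. Hence the volume density is constant to first order, and the third term is divergence free. The divergence at $0$ is therefore the trace of $Y\mapsto S[X,Y]_\n$.

(b) The leaves $\Sigma\times\{a\H\}$ are totally geodesic, so directions tangent to $\Sigma$ contribute nothing to $\Ric(v,X^*)$. Along an orbit, $v$ extends to an invariant parallel normal field, with $A=\nabla v=\frac12\sum v(\log x_i)\Pi_i$. The Codazzi equation gives $\Ric(v,X^*)=(\dv A)(X^*)-X^*(\tr A)$, computed in the orbit. The last term vanishes, and the first was found in (a).

(c) Put $x_i=e^{2\phi_i}$ and $\phi=\sum_i(\dim\n_i)\phi_i$. By the Gauss and Riccati equations, the difference is $-\sum_i\big(\Delta_\Sigma\phi_i+\langle\nabla\phi_i,\nabla\phi\rangle\big)x_iq_i$.
\end{proof}

\begin{remark}\label{rem:local}
Suppose that $M$ has a diagonal metric. Using a cutoff function on $\Sigma$, we can make it agree near any principal orbit with any given diagonal metric on $M^0$. So condition (i) of Theorem \ref{thm:D} is equivalent to the same condition on $M^0$. By Proposition \ref{prop:curv}, it holds if and only if $\B$ is stably Ricci-diagonal for $\G/\H$ and all $\tau_i$ vanish. The latter is automatic for a $Q$-orthonormal basis of $\h^\perp$, since $\ad X$ is then skew-symmetric.
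\end{remark}

\subsection{Mirror points}
We will need the following local description.

\begin{lemma}\label{lem:mirror}
Let $\g$ be a diagonal metric on $M$. Each orbit in a stratum of codimension one contains exactly one mirror point $x$. We have $\G_x=\H\cup w\H$, where $w$ acts on a small ball $V$ in the normal space of the orbit by a reflection $v\mapsto\bar v$. The map
\[
V\times\G/\H\to M,\qquad (v,a\H)\mapsto a\cdot\exp_x v,
\]
doubly covers a tube around the orbit, with deck transformation $(v,a\H)\mapsto(\bar v,aw^{-1}\H)$. For one of the two open halves $V^+$ of $V$, we have $\exp_xV^+\subset\Sigma\times\{e\H\}$.
\end{lemma}
\begin{proof}
At a point $x$ of the orbit, the slice representation fixes a hyperplane, so its image is generated by a reflection. After translating $x$, we may assume that $\exp_xv_0\in\Sigma\times\{e\H\}$ for some $v_0\in V$ off the hyperplane. The kernel of the slice representation is then $\H$, and the slice theorem gives the covering.

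On $V\times\G/\H$, the distribution orthogonal to the orbits is smooth. It is integrable with totally geodesic leaves off the hyperplane, and hence everywhere. Its leaf through $(0,e\H)$ is therefore $V\times\{e\H\}$. So the half $V^+$ containing $v_0$ is mapped into $\Sigma\times\{e\H\}$. Each principal orbit meets $\Sigma\times\{e\H\}$ once, so $\exp_xV^+$ is the whole intersection of this set with the tube. Thus $x$ is the only mirror point in its orbit.
\end{proof}

\section{Characterizing stably Ricci-diagonal bases}\label{sec:criterion}
We return to an arbitrary $\G/\H$ with an adapted basis. The diagonal invariant metrics are $\g=\sum x_rq_r$ with $x_r>0$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
By irreducibility, $\Ric_\g$ is a multiple of $q_i$ on $\n_i$. For $X\in\n_i$, $Y\in\n_j$ and $i\neq j$, the formula \cite[7.38]{besse} for the Ricci tensor of a homogeneous space reads
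\begin{multline*}
\Ric_\g(X,Y)=\frac14\sum_{r,s}\frac{x_ix_j}{x_rx_s}U_{rs}(X,Y)-\frac12\sum_{r,s}\frac{x_s}{x_r}V_{rs}(X,Y)-\frac12\kappa(X,Y)\\
-\frac12\sum_r\frac{x_jT_r(X,Y)+x_iT_r(Y,X)}{x_r}.
\end{multline*}
This Laurent polynomial vanishes for all positive $x_r$ if and only if its coefficients vanish. Note that $U_{rs}=U_{sr}$. The monomials $x_ix_j/(x_rx_s)$ with $r,s\notin\{i,j\}$ give (1), and the monomials $x_s/x_r$ with $s\notin\{i,j,r\}$ give (2). The monomials $x_j/x_r$ with $r\neq j$ give (3), while $x_i/x_r$ with $r\neq i$ give (3) for the pair $(Y,X)$. Only the constant term is left, and it gives (4).
\end{proof}

\begin{remark}\label{rem:kr}
In the setting of \cite{kr} we have $T_r=0$, $V_{rs}=U_{rs}$, and $\kappa=-\sum_{r,s}U_{rs}$ on $\n_i\times\n_j$. Conditions (1) and (2) say that only $U_{ii}$, $U_{jj}$ and $U_{ij}$ can be nonzero there. Then (3) gives $U_{ii}=U_{jj}=2U_{ij}$, and (4) gives $U_{ij}=-2U_{ij}$. This recovers Krishnan's theorem.
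\end{remark}

Now let $\H$ be trivial, and put $a_{ri}=c_{ri}^i$ and $\kappa_{ij}=\kappa(e_i,e_j)$. Then
\begin{equation}\label{eq:UV}
U_{rs}(e_i,e_j)=c_{rs}^ic_{rs}^j,\qquad V_{rs}(e_i,e_j)=c_{ri}^sc_{rj}^s.
\end{equation}
If $\gg$ is unimodular, then $T_r=0$ and condition (4) becomes
\begin{equation}\label{eq:kij}
\kappa_{ij}=-a_{ij}a_{ji}-\sum_ka_{ik}a_{jk}\qquad(i\neq j).
\end{equation}
The numbers $a_{ri}$ vanish for nilpotent algebras with a triangular basis, and for $Q$-orthonormal bases. The next result controls them in general.

\begin{proposition}\label{prop:der}
Let $\{e_i\}$ be a stably Ricci-diagonal basis of a unimodular Lie algebra $\gg$. For each $r$, the diagonal part $D$ of $\ad e_r$ is a derivation of $\gg$ whose image lies in $\ker\kappa$.
\end{proposition}
\begin{proof}
Write $w_i=a_{ri}$, so that $De_i=w_ie_i$. The scalar curvature of a diagonal metric $\g$ is
\begin{align*}
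S&=-\frac12\sum_i\frac{\kappa_{ii}}{x_i}-\frac14\sum_{i,j,k}(c_{ij}^k)^2\frac{x_k}{x_ix_j}\\
&=-\frac12\sum_i\frac{\kappa_{ii}+\sum_ka_{ik}^2}{x_i}-\frac12\sum_{i<j}\ \sum_{k\neq i,j}(c_{ij}^k)^2\frac{x_k}{x_ix_j}.
\end{align*}
On a unimodular group, the derivative of the scalar curvature in a left-invariant direction $\dot\g$ is $-\langle\Ric_\g,\dot\g\rangle$. Apply this to the mutually isometric metrics $(e^{t\ad e_r})^*\g$. Since $\Ric_\g$ is diagonal, we may replace $\dot\g$ by its diagonal part, whose entries are $2w_ix_i$. Hence $\sum_iw_ix_i\,\partial S/\partial x_i=0$ identically. Comparing coefficients gives
\begin{gather}
w_k=w_i+w_j\quad\text{if $i,j,k$ are distinct and }c_{ij}^k\neq0,\label{eq:w1}\\
w_i\Big(\kappa_{ii}+\sum_ka_{ik}^2\Big)=0\quad\text{for all }i.\label{eq:w2}
\end{gather}

Suppose $w_i\neq0$. In $\kappa_{ii}=\sum_{j,k\neq i}c_{ij}^kc_{ik}^j$, a nonzero term with $j\neq k$ would give both $w_k=w_i+w_j$ and $w_j=w_i+w_k$, which is impossible. So $\kappa_{ii}=\sum_ka_{ik}^2$. By \eqref{eq:w2}, $\kappa_{ii}=0$ and $a_{ik}=0$ for all $k$. By \eqref{eq:kij}, $e_i\in\ker\kappa$.

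We have also shown that $c_{ij}^j\neq0$ implies $w_i=0$. So \eqref{eq:w1} holds for all $i,j,k$ with $c_{ij}^k\neq0$, and $D$ is a derivation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\mathfrak r$ be the radical. Since $\gg=[\gg,\gg]+\mathfrak r$, the hypothesis implies that $\gg$ is unimodular. If the basis is nice and $\kappa$-orthogonal, then by \eqref{eq:UV} every term in Theorem \ref{thm:A} vanishes.

Conversely, let the basis be stably Ricci-diagonal. Fix $r$, take $D$ as in Proposition \ref{prop:der}, and set $\varphi(X)=\tr(D\circ\ad X)$. Then
\[
\varphi([X,Y])=\tr([D,\ad X]\circ\ad Y)=\kappa(DX,Y)=0.
\]
Derivations preserve $\mathfrak r$, so $\mathfrak r$ is spanned by eigenvectors $X$ of $D$. If $DX\neq0$, then $\ad X$ shifts the eigenspaces of $D$, and $\varphi(X)=0$. If $DX=0$, then $\ad X$ preserves each eigenspace. Its trace on each is both real and imaginary, so again $\varphi(X)=0$. Thus $\varphi=0$, and $\sum_ia_{ri}^2=\varphi(e_r)=0$.

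It follows that $c_{ij}^k\neq0$ only when $i,j,k$ are distinct. Conditions (1) and (2) now say that the basis is nice, and \eqref{eq:kij} says that it is $\kappa$-orthogonal.

Finally, let $\gg$ be compact and let the basis be nice. The matrix of $\ad e_i$ has at most one nonzero entry in each row and column, so it is a direct sum of weighted cycles and nilpotent chains. It is semisimple with imaginary spectrum, so the chains are trivial and the cycles have length two. Thus $c_{ir}^s\neq0$ implies $c_{is}^r\neq0$. A nonzero term of $\kappa_{ij}=\sum_{r,s}c_{ir}^sc_{js}^r$ therefore has $c_{si}^rc_{sj}^r\neq0$, which forces $i=j$.
\end{proof}

\section{Examples}\label{sec:examples}
For a $\kappa$-orthogonal basis of a semisimple Lie algebra, $c_{ij}^k\kappa_{kk}$ is totally skew-symmetric. As observed in \cite{kr}, such a basis is nice as soon as each bracket of basis vectors is a multiple of a basis vector. This applies to the first three examples.

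\subsection{The standard basis}
The skew-symmetric matrices $E_{ij}$, $i<j$, with entries $1$ and $-1$ in positions $(i,j)$ and $(j,i)$, form a nice basis of $\so(n)$.

\subsection{Pauli bases}
Let $N=2^k$. A \emph{Pauli string} is a $k$-fold tensor product of the matrices
\[
P_0=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
P_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
P_2=\begin{pmatrix}0&-\ii\\ \ii&0\end{pmatrix},\quad
P_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
The strings are trace-orthogonal Hermitian involutions. Any two commute or anticommute, and their product is a multiple of a string. Put $\Omega=P_2\otimes P_0\otimes\cdots\otimes P_0$. Each string $P$ satisfies $P^T=\pm P$ and $P^T\Omega=\pm\Omega P$. So the matrices $\frac\ii2P$ form a nice basis of
\begin{itemize}
\item $\su(N)$, as $P$ runs over the strings other than $I$;
\item $\so(N)$, as $P$ runs over the strings with $P^T=-P$;
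\item $\spp(N/2)$, as $P$ runs over the strings with $P^T\Omega=-\Omega P$.
\end{itemize}

\subsection{Group algebras}
If $\B_0$ is a nice basis of a compact simple algebra $\s$, then the elements $x\otimes u$, with $x\in\B_0$ and $u\in\Z_2^d$, form a nice basis of $\s\otimes\R[\Z_2^d]$. For $\s=\so(3)$ and $d=1$ this is the standard basis of $\so(4)$.

\subsection{$\mathsf{Spin}(8)/\mathsf G_2$}
Orthogonality is not automatic when $\H$ is nontrivial. On $\mathsf{Spin}(8)/\mathsf G_2=S^7\times S^7$, let $\n_1,\n_2\subset\h^\perp$ be tangent to the two factors. The diagonal metrics are products of round metrics, so they have diagonal Ricci tensors. But $\n_1$ and $\n_2$ are two of three $7$-dimensional subspaces of $\h^\perp\cong\R^{14}$ that are permuted cyclically by triality. Hence they are not orthogonal for any bi-invariant metric.

\section{Nice bases of semisimple Lie algebras}\label{sec:class}
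Let $\{e_a\}$ be a nice basis of a compact semisimple algebra $\uu$. By Theorem \ref{thm:B} it is $\kappa$-orthogonal. Its \emph{graph} has the indices $a$ as vertices, with $a$ and $b$ adjacent if $[e_a,e_b]\neq0$. In that case $[e_a,e_b]$ is a multiple of some $e_c$, and $e_a,e_b,e_c$ span a copy of $\su(2)$. We call $\{a,b,c\}$ a \emph{line}. The connected components of the graph span ideals, so we may assume that it is connected.

\begin{lemma}\label{lem:norm}
The basis can be rescaled so that all its vectors have the same length and all nonzero structure constants are $\pm1$. Then:
\begin{enumerate}[\rm(a)]
\item the eigenvalues of $\ad e_a$ are $0$ and $\pm\ii$;
\item $\sigma_a=\exp(\pi\ad e_a)$ sends $e_b$ to $-e_b$ if $b$ is adjacent to $a$, and fixes it otherwise;
\item all the vectors $\pm e_a$ are conjugate under inner automorphisms.
\end{enumerate}
\end{lemma}
\begin{proof}
Make the basis orthonormal for $-\kappa$. A suitably ordered line satisfies $[e_a,e_b]=\gamma e_c$ and its cyclic permutations, with a \emph{weight} $\gamma>0$. Each $(\ad e_a)^2$ is diagonal, and its nonzero entries are minus the squared weights of the lines through $a$.

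Fix a line $\{a,b,c\}$ of weight $\gamma$. The operators $A=\gamma^{-1}\ad e_a$ and $B=\gamma^{-1}\ad e_b$ generate a representation of $\su(2)$ on $\uu\otimes\C$, and $A^2$ commutes with $B^2$. On an irreducible summand of spin $j$, the eigenvalues of $A$ are $\ii m$ for $m=-j,-j+1,\dots,j$. If $j\geq1$, then $B^2$ has a nonzero matrix entry from $m=j$ to $m=j-2$. Commutation gives $j^2=(j-2)^2$, so $j=1$. Thus $j\leq1$ always, and every line through $a$ has weight at most $\gamma$.

By symmetry, intersecting lines have equal weights. By connectedness, all weights equal $\gamma$. Dividing the basis by $\gamma$ gives the normalization, and (a) and (b) follow. On a line we have $\exp(\frac\pi2\ad e_c)e_a=\pm e_b$ and $\sigma_be_a=-e_a$, which gives (c).
\end{proof}

We call such a basis \emph{normalized}.

\subsection{Compact simple algebras}
Let $e\neq0$ be an element of a compact simple algebra such that $\ad e$ has eigenvalues $0,\pm\ii$. Conjugate $e$ into the closed Weyl chamber. The highest root takes the value $1$ on it. So $e$ is a fundamental coweight whose simple root has coefficient one in the highest root, that is, a \emph{minuscule} coweight. In particular,
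\begin{equation}\label{eq:center}
\text{the center of the centralizer of $e$ is $\R e$.}
\end{equation}

\begin{lemma}\label{lem:types}
Let $\{e_a\}$ be a normalized basis of a compact simple algebra $\s$. Up to isomorphism, one of the following holds:
\begin{enumerate}
\item[\rm(S)] $\s=\so(n)$ with $n\geq7$, and the basis is standard up to signs;
\item[\rm(P)] $\s$ is $\su(N)$, $\spp(N/2)$, or $\so(N)$ with $N>8$, and $(2e_a)^2=-I$ on $\C^N$ for all $a$.
\end{enumerate}
\end{lemma}
\begin{proof}
All the $\pm e_a$ are conjugate to one minuscule coweight. We go through the list of these; see the plates in \cite{bou}. Types $G_2$, $F_4$ and $E_8$ have none.

In types $E_6$ and $E_7$, scale the coroots to have squared length $2$, so that they generate an even lattice. The minuscule coweights have squared length $\frac43$ and $\frac32$ respectively. The centralizer of $e_a$ is spanned by basis vectors, so some $e_b\neq e_a$ lies in a maximal abelian subalgebra together with $e_a$. The two are conjugate under the Weyl group, so $e_a-e_b$ lies in the coroot lattice. But they are orthogonal, so $|e_a-e_b|^2$ is $\frac83$ or $3$, a contradiction.

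In $\su(N)$, a minuscule coweight has eigenvalues $\ii(N-p)/N$ and $-\ii p/N$. It is conjugate to its negative only if $p=N/2$, which gives (P). In $\spp(N/2)$ the only minuscule coweight has eigenvalues $\pm\ii/2$, as do the two spinor coweights of $\so(N)$ for $N$ even. For $\so(8)$, triality takes the spinor coweights to $E_{12}$.

It remains to consider $\so(n)$, $n\geq7$, with each $e_a$ conjugate to $E_{12}$. Then $R_a=\exp(\pi e_a)$ is $-1$ on the plane rotated by $e_a$ and $+1$ on its complement. By Lemma \ref{lem:norm}(b), $R_aR_bR_a^{-1}=\exp(\pm\pi e_b)=R_b$. So the $R_a$ are simultaneously diagonal in some orthonormal basis of $\R^n$. In this basis each $e_a$ is some $\pm E_{ij}$.
\end{proof}

In both cases there is an irreducible complex representation $\rho$ of $\s$, on a space $V$, in which the operators $J_a=2\rho(e_a)$ square to $-I$. We take a spin or half-spin representation in case (S), and $\C^N$ in case (P).

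Let $F$ be the group generated by the $\sigma_a$. By Lemma \ref{lem:norm}(b), it is a vector space over $\mathbb F_2$ that depends only on the graph. Choose a basis $\sigma_{a_1},\dots,\sigma_{a_\ell}$ of $F$. For $v=\sum v_i\sigma_{a_i}$ with $v_i\in\{0,1\}$, put $J^v=J_{a_1}^{v_1}\cdots J_{a_\ell}^{v_\ell}$.

\begin{lemma}\label{lem:rigid}
The $J^v$ form a basis of $\End V$, and the lines $\C J^v$ are the joint eigenspaces of conjugation by the $J_a$. Each $J_a$ is a multiple of $J^{\sigma_a}$. Moreover, any isomorphism between the graphs of two normalized bases of compact simple algebras is induced, up to signs, by a Lie algebra isomorphism.
\end{lemma}
\begin{proof}
Since $J_a=\exp(\pi\rho(e_a))$, conjugation by $J_a$ induces $\sigma_a$ on $\rho(\s)$. So $J_a$ and $J_b$ anticommute if $a,b$ are adjacent, and commute otherwise. Also, conjugation by $J^v$ induces $v$. By Schur's lemma, $J_a=\lambda_aJ^{\sigma_a}$ with $\lambda_a\in\C$.

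The span of the $J^v$ is an algebra containing $\rho(\s)$, so it is $\End V$ by Burnside's theorem. We have $J_aJ^vJ_a^{-1}=\pm J^v$, with the sign by which $v$ acts on $e_a$. Distinct $v$ give distinct systems of signs, and the first assertion follows.

The signs in $J^vJ^{v'}=\pm J^{v+v'}$ depend only on the graph and the chosen $a_i$. So does $\lambda_a^2$, because $J_a^2=-I$. Given a second basis with the same graph, $J^v\mapsto\tilde J^v$ is therefore an isomorphism of associative algebras that takes $J_a$ to $\pm\tilde J_a$. It restricts to the required isomorphism.
\end{proof}

\begin{proposition}\label{prop:simple}
Every nice basis of a compact simple Lie algebra is equivalent to a standard or a Pauli basis, and Theorem \ref{thm:C}{\rm(c)} holds.
\end{proposition}
\begin{proof}
Consider case (P). Lemma \ref{lem:rigid} gives $N^2=2^\ell$, so $N=2^k$ and $\ell=2k$. Define an alternating bilinear form $\omega$ on $F$ by $J^vJ^{v'}=(-1)^{\omega(v,v')}J^{v'}J^v$. It is nondegenerate, since only scalars are central in $\End V$. The map $a\mapsto\sigma_a$ is injective, and $a,b$ are adjacent exactly when $\omega(\sigma_a,\sigma_b)=1$.

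For $\su(N)$, a dimension count shows that the image of this map is $F\setminus\{0\}$. For $\so(N)$ and $\spp(N/2)$, let $\dagger$ be the adjoint with respect to the invariant bilinear form on $\C^N$. Since $J_a^\dagger=-J_a$, we have $(J^v)^\dagger=(-1)^{\nu(v)}J^v$ for a function $\nu\colon F\to\mathbb F_2$. As $\dagger$ reverses products,
\[
\nu(v+v')=\nu(v)+\nu(v')+\omega(v,v').
\]
Since $\s\otimes\C=\{X:X^\dagger=-X\}$, the image is $\nu^{-1}(1)$. A nondegenerate quadratic form on $\mathbb F_2^{2k}$ is determined up to isometry by its Arf invariant, and so by $|\nu^{-1}(1)|=\dim\s$.

In each case the graph depends only on $\s$. The Pauli basis is of type (P), so by Lemma \ref{lem:rigid} our basis is equivalent to it.

Types (S) and (P) both occur only for $\so(N)$ with $N=2^k\geq16$. There the vertex degrees, which are the ranks of the $\ad e_a$, are $2(N-2)$ and $N(N-2)/4$ respectively. So the two bases are inequivalent.
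\end{proof}

\subsection{Compact semisimple algebras}
\begin{proposition}\label{prop:ss}
Let $\{e_a\}$ be a normalized basis of $\uu$ with connected graph. Its projection to any simple ideal is, up to signs and repetitions, a normalized basis of that ideal. Moreover, $\{e_a\}$ is equivalent to a basis $\{x\otimes u\}$ of $\s\otimes\R[\Z_2^d]$ as in Theorem \ref{thm:C}{\rm(b)}.
\end{proposition}
\begin{proof}
Let $\s_1,\dots,\s_m$ be the simple ideals, with projections $p_\alpha$. These commute with inner automorphisms. By Lemma \ref{lem:norm}(c), for fixed $\alpha$ the vectors $p_\alpha e_a$ all have the same nonzero length.

Put $a$ and $b$ in the same \emph{class} if they have the same neighbors, that is, if $\sigma_a=\sigma_b$. The classes span the joint eigenspaces of the $\sigma_c$. The centralizer of $p_\alpha e_a$ in $\s_\alpha$ is the fixed algebra of $\sigma_a$ there. So by \eqref{eq:center}, $p_\alpha e_a=\pm p_\alpha e_b$ whenever $a$ and $b$ lie in the same class $A$. Call this vector $\pm x_A^\alpha$.

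The $x_A^\alpha$ span $\s_\alpha$ and lie in distinct joint eigenspaces. Hence they form an orthogonal basis, which is nice and normalized. Its graph is the graph of the classes, whatever $\alpha$ is. By Lemma \ref{lem:rigid}, we may identify all the $\s_\alpha$ with one algebra $\s$ so that $x_A^\alpha=\pm x_A$. Then $\uu=\s\otimes\R^m$, with componentwise multiplication on $\R^m$, and
\[
e_a=x_A\otimes\varepsilon_a,\qquad \varepsilon_a\in\{\pm1\}^m,\quad a\in A.
\]
For each $A$ these $\varepsilon_a$ form a basis of $\R^m$, so $E_A=\{\pm\varepsilon_a:a\in A\}$ has $2m$ elements.

If $\{A,B,C\}$ is a line and $\varepsilon\in E_A$, then $\varepsilon E_B\subset E_C$, and equality holds by counting. Thus $E_A$, $E_B$, $E_C$ are translates of one another, and $\varepsilon\varepsilon'E_C=E_C$ for all $\varepsilon,\varepsilon'\in E_A$. The stabilizer $\Gamma$ of $E_C$ in $\{\pm1\}^m$ therefore has at least $2m$ elements, so $E_C$ is a coset of $\Gamma$. By connectedness, every $E_A$ is a coset of $\Gamma$.

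Choose a complement to $\Gamma$ in $\{\pm1\}^m$, and let $c_A$ be its unique element in $E_A$. Then $c_Ac_B=c_C$ on each line, so $x_A\otimes v\mapsto x_A\otimes c_Av$ is an automorphism of $\uu$. After applying it, $E_A=\Gamma$ for all $A$. Write $\Gamma=\{\pm1\}\times\Gamma_0$. The group $\Gamma_0\cong\Z_2^d$ is a basis of $\R^m$, so $\R^m=\R[\Gamma_0]$. Finally, apply Proposition \ref{prop:simple} to $\{x_A\}$.
\end{proof}

\subsection{Real forms}
The next result reduces the classification of all stably Ricci-diagonal bases of real semisimple algebras to the compact case.

\begin{proposition}\label{prop:real}
Take a nice basis of a compact semisimple algebra $\uu$ and an automorphism $\theta$ with $\theta e_a=\pm e_a$ for all $a$. Multiplying the vectors with $\theta e_a=-e_a$ by $\ii$ gives a stably Ricci-diagonal basis of the real form associated with $\theta$. Every stably Ricci-diagonal basis of a real semisimple algebra arises in this way.
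\end{proposition}
\begin{proof}
By Theorem \ref{thm:B}, the bases in question are the nice $\kappa$-orthogonal ones, so the first assertion is clear. Conversely, take such a basis of a semisimple algebra $\gg$. If $c_{ab}^c\neq0$, total skew-symmetry shows that $e_a,e_b,e_c$ span a simple three-dimensional subalgebra. By the representation theory of $\sll(2,\C)$, the form $\kappa$ restricts to a positive multiple of the Killing form of this subalgebra. So either none or two of $\kappa_{aa},\kappa_{bb},\kappa_{cc}$ are positive. Hence $\theta e_a=-\operatorname{sign}(\kappa_{aa})e_a$ defines an automorphism, which is a Cartan involution. Passing to the compact dual gives $\uu$ and its nice basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $\gg$ be reductive, with a nice $\kappa$-orthogonal basis. Both $[\gg,\gg]$ and the center $\ker\kappa$ are spanned by basis vectors, so we may assume that $\gg$ is semisimple. Parts (b) and (c) follow from Section \ref{sec:examples} and Propositions \ref{prop:simple} and \ref{prop:ss}.

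For (a), let $(\uu,\theta)$ be as in Proposition \ref{prop:real}. A simple ideal of $\gg$ corresponds either to two ideals $\s$ of $\uu$ exchanged by $\theta$, or to one ideal $\s$ preserved by $\theta$. In the first case it is $\s\otimes\C$, with $\s$ one of $\so(n)$, $\su(2^k)$, $\spp(2^k)$. Conversely, these complex algebras have the nice $\kappa$-orthogonal real bases $\{x,\ii x:x\in\B_0\}$.

In the second case, $\theta$ acts by signs on the projected basis of $\s$, which is standard or Pauli. We determine the real forms that arise, using the description of automorphisms and real forms in \cite[Chapter X]{hel}.

For the standard basis, write $\theta E_{ij}=\theta_{ij}E_{ij}$. Then $\theta$ is an automorphism exactly when $\theta_{ij}\theta_{jk}=\theta_{ik}$ for distinct $i,j,k$. This means $\theta_{ij}=\epsilon_i\epsilon_j$ for some signs $\epsilon_i$, and gives the algebras $\so(p,q)$.

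In case (P), an automorphism has the form $X\mapsto UXU^{-1}$ or, for $\su(N)$, $X\mapsto-UX^TU^{-1}$. It acts by signs on the Pauli basis exactly when $U$ is a joint eigenvector for conjugation by the $J_a$. By Lemma \ref{lem:rigid}, this means that $U$ is a multiple of a Pauli string $P$. Conversely, every string gives such an automorphism. Strings other than $I$ are traceless, so the noncompact forms obtained are the following.
\begin{itemize}
\item For $\su(N)$, the first kind of automorphism gives $\su(N/2,N/2)$. The second gives $\sll(N,\R)$ if $P^T=P$, and $\sll(N/2,\mathbb H)$ if $P^T=-P$.
\item For $\so(N)$, we get $\so(N/2,N/2)$ if $P^T=P$, and $\so^*(N)$ if $P^T=-P$.
\item For $\spp(N/2)$, we get $\spp(N/4,N/4)$ if $P^T\Omega=\Omega P$, and $\spp(N/2,\R)$ if $P^T\Omega=-\Omega P$.
\end{itemize}
Together with the compact forms, and since $\so^*(8)\cong\so(6,2)$, these are exactly the simple algebras in (a). Taking unions of bases handles direct sums.
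\end{proof}

\section{Diagonal metrics under the Ricci flow}\label{sec:flow}
We use the notation of Section \ref{sec:metrics}. Until the proof of Theorem \ref{thm:D}, assume that conditions (i) and (ii) hold, and fix a diagonal metric $\g_0$ on $M$. Norms, integrals, the connection $\nabla$ and the Lichnerowicz Laplacian $\Delta_L$ are those of $\g_0$.

For an invariant symmetric $2$-tensor $k$ on $M^0$, define
\[
\pi k=k|_{T\Sigma}+\sum_i\frac{\tr_{q_i}(k|_{\n_i})}{\dim\n_i}\,q_i.
\]
This is the pointwise orthogonal projection onto the diagonal tensors, with respect to any diagonal metric. It preserves nonnegativity.

Following DeTurck \cite{dt}, for a metric $\g$ define a vector field $W(\g)$ and a tensor $E(\g)$ by
\[
\g_0(W(\g),\cdot)=-\dv_\g\g_0+\tfrac12\,\dd\tr_\g\g_0,\qquad E(\g)=-2\Ric_\g+\mathcal L_{W(\g)}\g.
\]
We use the following standard facts \cite{dt,shi}. The linearization of $E$ at $\g_0$ is $\Delta_L$, and
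\begin{equation}\label{eq:E}
E(\g)=\g^{ab}\nabla_a\nabla_b\,\g+\Phi(\g,\nabla\g)
\end{equation}
for a smooth bundle map $\Phi$. The equation $\partial_t\hat\g=E(\hat\g)$, $\hat\g(0)=\g_0$, has a unique smooth solution for a short time. If $\psi_t$ is the flow of $-W(\hat\g(t))$, then $\psi_t^*\hat\g(t)$ is the Ricci flow of $\g_0$.

\begin{proposition}\label{prop:commute}
If $\g$ is a diagonal metric on $M^0$, then $W(\g)$ is the lift of a vector field on $\Sigma$, and $E(\g)$ is diagonal. Moreover, $\Delta_L\pi k=\pi\Delta_Lk$ for every smooth invariant symmetric $2$-tensor $k$ on $M^0$.
\end{proposition}
\begin{proof}
By Remark \ref{rem:local}, $\Ric_\g$ is diagonal and all $\tau_i$ vanish. By Proposition \ref{prop:curv}(a), the invariant field $W(\g)$ is orthogonal to the orbits. So it is lifted from $\Sigma$, and $\mathcal L_{W(\g)}\g$ and $E(\g)$ are diagonal. Linearizing at $\g_0$ shows that $\Delta_L$ takes diagonal tensors to diagonal tensors.

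Now suppose $\pi k=0$. For every diagonal $\phi$ with compact support in $M^0$,
\[
\int\langle\Delta_Lk,\phi\rangle=\int\langle k,\Delta_L\phi\rangle=0.
\]
Hence $\pi\Delta_Lk=0$. So $\Delta_L$ preserves both the image and the kernel of $\pi$.
\end{proof}

Let $Z\subset M$ be the union of the strata of codimension at least two. It is compact, since its complement is open by the slice theorem. The next lemma is the usual capacity argument for removing singularities.

\begin{lemma}\label{lem:remove}
Let $k$ be a smooth symmetric $2$-tensor on $M\setminus Z$ such that $k$ and $f=\Delta_Lk$ are bounded. Then $\Delta_Lk=f$ on $M$ in the sense of distributions.
\end{lemma}
\begin{proof}
Cover $Z$ by countably many compact sets, each lying in the subspace $\{y_1=y_2=0\}$ of some chart. Let $\epsilon>0$. For the $j$-th set, a logarithmic cutoff in $|(y_1,y_2)|$ gives a Lipschitz function $\phi_j\geq0$ that equals $1$ near the set and has $\|\phi_j\|_{H^1}<2^{-j}\epsilon$. Finitely many of these neighborhoods cover $Z$. Summing over them, put $\chi=\max(0,1-\sum\phi_j)$. Then $0\leq\chi\leq1$, $\chi$ vanishes near $Z$, and $\chi\to1$ in $H^1$ as $\epsilon\to0$.

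The rough Laplacian $\Delta$ differs from $\Delta_L$ by a term of order zero, so $\Delta k$ is bounded. Integrating by parts,
\[
\int\chi^2|\nabla k|^2=-\int\chi^2\langle\Delta k,k\rangle-2\int\chi\langle\nabla k,\dd\chi\otimes k\rangle
\leq C+\frac12\int\chi^2|\nabla k|^2+C\int|\dd\chi|^2.
\]
Hence $\nabla k\in L^2$. For any smooth tensor $\phi$ on $M$,
\[
\int\chi\big(\langle\Delta k,\phi\rangle-\langle k,\Delta\phi\rangle\big)=\int\langle\dd\chi\otimes k,\nabla\phi\rangle-\int\langle\nabla k,\dd\chi\otimes\phi\rangle.
\]
The right side tends to zero with $\epsilon$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:smooth}
If $k$ is a smooth invariant symmetric $2$-tensor on $M$, then $\pi k$ extends smoothly to $M$. Moreover, $\|\pi k\|_{H^{2m}}\leq C_m\|k\|_{H^{2m}}$ for all $m\geq0$.
\end{proposition}
\begin{proof}
Near the orbit of a mirror point, lift $k$ to the double cover $V\times\G/\H$ of Lemma \ref{lem:mirror}. The formula for $\pi$, with $V$ in place of $\Sigma$, defines a smooth tensor there, which agrees with the lift of $\pi k$ on $V^+\times\G/\H$. The orthogonal projection onto $\D$ is the same for all positive definite elements of $\D$. By (ii), it therefore commutes with $\Ad(w)$. So this tensor is invariant under the deck transformation, and it descends. Thus $\pi k$ is smooth on $M\setminus Z$.

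The same holds for each $\pi\Delta_L^mk$, and these tensors are bounded because $\pi$ is a pointwise orthogonal projection. By Proposition \ref{prop:commute} and continuity, $\Delta_L(\pi\Delta_L^mk)=\pi\Delta_L^{m+1}k$ on $M\setminus Z$. By Lemma \ref{lem:remove} and induction, $\Delta_L^m\pi k=\pi\Delta_L^mk$ as distributions on $M$. Elliptic regularity on the closed manifold $M$ now gives $\pi k\in H^{2m}$, with
\[
\|\pi k\|_{H^{2m}}\leq C\big(\|\pi\Delta_L^mk\|_{L^2}+\|\pi k\|_{L^2}\big)\leq C_m\|k\|_{H^{2m}}.\qedhere
\]
\end{proof}

What remains is an energy estimate of the kind used to prove uniqueness for parabolic systems; compare \cite{ko}.

\begin{proposition}\label{prop:short}
The Ricci flow of $\g_0$ is diagonal for a short time.
\end{proposition}
\begin{proof}
Let $\hat\g(t)$, $0\leq t\leq\delta$, solve $\partial_t\hat\g=E(\hat\g)$ with $\hat\g(0)=\g_0$. By uniqueness it is $\G$-invariant. Put $\bar\g=\pi\hat\g$ and $u=\hat\g-\bar\g$. Choose $c>0$ with $c\,\g_0\leq\hat\g\leq c^{-1}\g_0$; then $\bar\g$ satisfies the same bounds. By Proposition \ref{prop:smooth}, the $\bar\g(t)$ are smooth metrics on $M$, uniformly bounded in $C^2$. So \eqref{eq:E} gives
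\[
\big|E(\hat\g)-E(\bar\g)-\hat\g^{ab}\nabla_a\nabla_bu\big|\leq C\big(|u|+|\nabla u|\big).
\]
Both $\partial_t\bar\g$ and $E(\bar\g)$ are diagonal, and hence pointwise orthogonal to $u$. Integrating by parts on $M$, we obtain
\[
\frac12\frac{\dd}{\dd t}\int|u|^2=\int\langle u,E(\hat\g)-E(\bar\g)\rangle
\leq-c\int|\nabla u|^2+C\int\big(|u||\nabla u|+|u|^2\big)\leq C'\int|u|^2.
\]
Since $u(0)=0$, we conclude that $u\equiv0$. So $\hat\g(t)$ is diagonal.

The diffeomorphisms $\psi_t$ are equivariant, so they preserve $M^0$. By Proposition \ref{prop:commute}, they act there only on the factor $\Sigma$. Hence $\psi_t^*\hat\g(t)$ is diagonal as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Assume (i) and (ii). Diagonality is a closed condition, and Proposition \ref{prop:short} can be applied at any time at which the metric is diagonal. By uniqueness of the Ricci flow \cite{ha82}, the solution is diagonal for as long as it exists.

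Conversely, suppose that every diagonal metric stays diagonal. Differentiating at $t=0$ gives (i). To prove (ii), fix a diagonal metric $\g_0$ and a mirror point $x$, and take $w$ as in Lemma \ref{lem:mirror}. Let $\gamma_t\colon\R\to M$ be the unit speed $\g(t)$-geodesic normal to the stratum at $\gamma_t(0)=x$, chosen continuously in $t$. Then $\gamma_t(-s)=w\gamma_t(s)$. Define symmetric forms on $\gg$ by
\[
b_t(s)(X,Y)=\g(t)(X^*,Y^*)\big|_{\gamma_t(s)},\qquad\text{so that}\quad b_t(-s)=\Ad(w^{-1})^*b_t(s).
\]
Lemma \ref{lem:mirror}, applied to the diagonal metric $\g(t)$, shows that $b_t(s)\in\D$ for all small $s$ of one sign.

For $t>0$, the metric $\g(t)$ is real-analytic in normal coordinates by Bando's theorem \cite{bando}. The $X^*$ are Jacobi fields along $\gamma_t$, so $b_t$ is real-analytic in $s$. Hence $b_t(s)\in\D$ for all $s\in\R$. Letting $t\to0$ gives $b_0(s)\in\D$ for all $s$, and therefore $\Ad(w^{-1})^*b_0(s)\in\D$.

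Now fix a small $s$ with $\gamma_0(s)\in\Sigma\times\{e\H\}$. Changing the functions $x_i$ near this point does not change $\gamma_0$, and lets us make $b_0(s)$ any positive definite element of $\D$. These elements span $\D$, so (ii) holds.

The last assertion of the theorem follows from Remarks \ref{rem:local} and \ref{rem:kr}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:E}]
In cohomogeneity one, a stratum of codimension one is an exceptional orbit. If there is none, then (ii) is vacuous and Theorem \ref{thm:D} gives the Conjecture. For connected $\G$, an exceptional orbit is a closed one-sided hypersurface, which cannot occur in a simply connected manifold.

For the counterexample, let $\G=\SO(3)$, $\H=\{e\}$ and $\K_-=\K_+=\{e,w\}$, where $w$ is the half-turn about the axis $(1,1,1)$. Then $M=(S^1\times\SO(3))/\Z_2$, where $\Z_2$ acts by $(z,a)\mapsto(\bar z,aw)$. The standard basis of $\so(3)$ is nice, so (i) holds. The product of the round circle with a bi-invariant metric descends to a diagonal metric on $M$. However, $w$ takes $(1,0,0)$ to $\frac13(-1,2,2)$, so $\Ad(w)$ does not preserve $\D$. By Theorem \ref{thm:D}, some diagonal metric on $M$ does not stay diagonal.
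\end{proof}

\end{document}
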